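\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the gaussian uniform DKW inequality]{A short proof of the scale sensitive DKW inequality for gaussian marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset S^{d-1}$ be symmetric and consider a sample of $m$ standard gaussian vectors in $\R^d$.
Bartl and Mendelson proved that, with probability at least $1-2\exp(-c\Delta m)$, the empirical distribution functions of all the marginals indexed by $A$ are within
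\[ \Delta+\sqrt{\Phi(t)(1-\Phi(t))\Delta} \]
of the normal distribution function $\Phi(t)$ at every $t\in\R$, provided that $\Delta$ exceeds $\gamma_1(A)/m$ by a factor of order $\log^3(em/\gamma_1(A))$.

We give a short proof that relies only on Bernstein's inequality.
The indicators are smoothed before chaining, and then a single increment estimate controls the entire chain.
The argument also lowers the power of the logarithm from $3$ to $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

A random sample of size $m$ from a distribution function $F$ on the real line determines $F$ up to a small error.
By the \emph{Dvoretzky-Kiefer-Wolfowitz} (DKW) inequality \cite{DKW,Massart}, with probability at least $1-2\exp(-2\Delta m)$ the empirical distribution function $F_m$ is everywhere within $\sqrt\Delta$ of $F$.
In the tails, where $F_m(t)$ has a small variance, more is true.
If $\Delta\gtrsim\frac{\log\log m}{m}$, then with probability at least $1-2\exp(-c\Delta m)$,
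\begin{equation}\label{eq:single}
|F_m(t)-F(t)|\leq \Delta+\sqrt{F(t)(1-F(t))\Delta}\qquad\text{for all }t\in\R;
\end{equation}
see \cite{BMvariance}.
This is known as the \emph{scale sensitive DKW inequality}.

In higher dimensions, one would like a single sample to serve many marginals at once.
Let $G,G_1,\dots,G_m$ be independent standard gaussian vectors in $\R^d$.
For each $x\in S^{d-1}$, the marginal $\inr{G,x}$ has the standard normal distribution function $\Phi$.
Write
\[
F_{m,x}(t)=\frac1m\left|\{i:\inr{G_i,x}\leq t\}\right|
\qquad\text{and}\qquad
\sigma^2(t)=\Phi(t)(1-\Phi(t)).
\]

\begin{tcolorbox}
\begin{question}\label{qu:main}
Given $A\subset S^{d-1}$, how large must $\Delta$ be for the analogue of \eqref{eq:single} to hold for all the functions $F_{m,x}$, $x\in A$, simultaneously?
\end{question}
\end{tcolorbox}

Bartl and Mendelson \cite{BM} answered Question \ref{qu:main} up to logarithmic factors.
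The purpose of this note is to give a simpler proof of their theorem.

\subsection{The main result}

The answer is expressed through the following parameter of $A$.

\begin{definition}[Talagrand's $\gamma_1$ functional]
Call a sequence $(A_s)_{s\geq0}$ of nonempty subsets of $A$ \emph{admissible} if $A_0$ is a singleton and $|A_s|\leq 2^{2^s}$ for all $s$.
Writing $\pi_sx$ for a point of $A_s$ closest to $x$, put
\[
\gamma_1(A)=\inf_{(A_s)\text{ admissible}}\ \sup_{x\in A}\ \sum_{s\geq0}2^s\|x-\pi_sx\|_2.
\]
\end{definition}

If $A$ is nonempty and symmetric (that is, $A=-A$), then the term $s=0$ alone shows that $\gamma_1(A)\geq1$.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
For suitable absolute constants $C,c>0$, every nonempty symmetric set $A\subset S^{d-1}$ has the following property.
If $m\geq\gamma_1(A)$ and
\begin{equation}\label{eq:Delta}
\Delta\geq C\,\frac{\gamma_1(A)}{m}\log^{3/2}\left(\frac{em}{\gamma_1(A)}\right),
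\end{equation}
then with probability at least $1-\exp(-c\Delta m)$,
\[
|F_{m,x}(t)-\Phi(t)|\leq\Delta+\sigma(t)\sqrt\Delta
\qquad\text{for all $x\in A$ and $t\in\R$.}
\]
\end{theorem}
\end{tcolorbox}

The main result of \cite{BM}, Theorem 1.7 there, is this statement with $\log^3$ in place of $\log^{3/2}$ and with probability $1-2\exp(-c\Delta m)$.
Since the logarithm in \eqref{eq:Delta} is at least $1$, that result is contained in Theorem \ref{thm:main}.
A Sudakov-type bound in \cite{BM} shows that the order $\gamma_1(A)/m$ is correct up to logarithmic factors.
We do not address whether $3/2$ is the best exponent.

\subsection{Why smoothing helps}

The proof in \cite{BM} applies chaining to the indicators $1_{\{\inr{\cdot,x}\leq t\}}$.
For a difference of two indicators, Bernstein's inequality at level $s$ produces a term $2^s/m$, no matter how close the two directions are.
These terms are not summable, so the chain has to be cut at a level that depends on $t$.
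The remainder is then handled by a perturbation lemma and a second chaining argument, which uses nets of sparse vectors to control the largest coordinates of $(\inr{G_i,x-\pi_sx})_{i=1}^m$.
That proof also needs \eqref{eq:single}, a geometric estimate on the symmetric difference of two halfspaces, and regularity estimates on $\Phi$ and $\sigma$.

None of these steps is needed if the indicator is first replaced by an $L$-Lipschitz function.
For a link of length $\theta_s$, the term $2^s/m$ then improves to $L2^s\theta_s/m$, and the sum over the \emph{entire} chain is at most of order $L\gamma_1(A)/m$.
We can afford to alter the indicator on a set of probability $\sigma(t)\sqrt\Delta$, which corresponds, up to a logarithm, to $L\sim\sigma(t)/\sqrt\Delta$.
Thus the sum has the desired order $\sigma(t)\sqrt\Delta$ when $\Delta\sim\gamma_1(A)/m$.
Smoothing also makes the increments easy to estimate: all their moments are obtained at once by differentiating along a great circle.

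\subsection{Related literature}

To our knowledge, \cite{BM} contains the only previous proof of the theorem.
We keep several of its features: the chain starts at the level $2^s\sim\Delta m$, the links are bounded by Bernstein's inequality, and monotonicity reduces the problem to finitely many thresholds.
Our smoothing scale is essentially the scale at which thresholds are perturbed there.
In later work, Bartl and Mendelson treated general classes of functions.
The article \cite{BMuniform} gives the error $\sqrt\Delta$, without the factor $\sigma(t)$, again by cutting the chain and treating the remainder separately.
The article \cite{BMmarginals} concerns the $L_1$ distance between the distribution functions, which is governed by the gaussian mean-width.

The individual tools used below are well known.
Lipschitz substitutes for indicators appear, for example, in the margin bounds of Koltchinskii and Panchenko \cite{KP} and in the work of Plan and Vershynin on hyperplane tessellations \cite{PV}.
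Differentiation along a circle is the argument of Maurey and Pisier \cite{Pisier}; Ledoux \cite{Ledoux} used it to bound the probability that exactly one of two correlated gaussian vectors belongs to a given set.
Proposition \ref{prop:chain} follows the usual scheme of generic chaining for increments with a Bernstein-type tail, see \cite[Theorem 4.5.13]{Talagrand} and \cite[Theorem 3.5]{Dirksen}.
Our contribution is the observation that together these tools give Theorem \ref{thm:main} directly.

\vspace{0.5em}
As for \emph{notation}, $g$ is a standard gaussian random variable and $\varphi=\Phi'$ is its density.
The relation $\alpha\lesssim\beta$ stands for $\alpha\leq C\beta$ with an absolute constant $C$, and $\alpha\sim\beta$ stands for $\alpha\lesssim\beta\lesssim\alpha$.
Viewing $\R$ as a subspace of $\R^2$ if necessary, we assume that $d\geq2$.

\section{Preliminaries}

The only result we quote is Bernstein's inequality, in the following form (see \cite[Theorem 2.10]{BLM}).

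\begin{theorem}\label{thm:Bernstein}
Let $v,b\geq0$, and let $W$ be a random variable such that $\E|W|^p\leq\frac{p!}{2}vb^{p-2}$ for all integers $p\geq2$.
If $W_1,\dots,W_m$ are independent copies of $W$ and $\eta>0$, then with probability at least $1-2\exp(-\eta)$,
\[
\left|\frac1m\sum_{i=1}^mW_i-\E W\right|\leq\sqrt{\frac{2v\eta}{m}}+\frac{b\eta}{m}.
\]
\end{theorem}

We also need a standard bound on the gaussian density.

\begin{lemma}\label{lem:density}
For every $z\in\R$, $\varphi(z)\leq\Phi(z)\sqrt{2\log(1/\Phi(z))}$.
\end{lemma}

\begin{proof}
Put $\mu=\E[-g\mid g\leq z]=\varphi(z)/\Phi(z)$.
By Jensen's inequality,
\[
e^{\mu^2}\leq\E[e^{-\mu g}\mid g\leq z]\leq e^{\mu^2/2}/\Phi(z),
\]
and hence $\mu^2\leq2\log(1/\Phi(z))$.
\end{proof}

Call $f\colon\R\to[0,1]$ an \emph{$(a,L)$-test function} if it is continuous, is continuously differentiable outside a finite set, and satisfies
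\[
\E|f'(g)|\leq a\qquad\text{and}\qquad|f'|\leq L.
\]
The following increment estimate is the key to the proof.

\begin{lemma}\label{lem:increment}
Let $f$ be an $(a,L)$-test function, let $\theta\in[0,\pi]$ be the angle between $x,y\in S^{d-1}$, and put $\kappa=\min\{1,L\theta\}$.
Then $W=f(\inr{G,x})-f(\inr{G,y})$ satisfies
\[
\E|W|^p\leq\frac{p!}{2}\,a\theta\kappa^{p-1}\qquad\text{for all integers }p\geq2.
\]
In other words, Theorem \ref{thm:Bernstein} applies with $v=a\theta\kappa$ and $b=\kappa$.
\end{lemma}

\begin{proof}
Write $x=y\cos\theta+w\sin\theta$ for a unit vector $w$ orthogonal to $y$, and set
\[
g_\alpha=\inr{G,y}\cos\alpha+\inr{G,w}\sin\alpha.
\]
For each $\alpha$, the variable $g_\alpha$ and its derivative $\dot g_\alpha=g_{\alpha+\pi/2}$ are independent standard gaussians.
Almost surely, $\alpha\mapsto g_\alpha$ takes each value only finitely many times on $[0,\theta]$, and so $W=\int_0^\theta f'(g_\alpha)\dot g_\alpha\,d\alpha$.
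By Minkowski's inequality and independence, for $p\geq1$,
\begin{equation}\label{eq:moments}
\E|W|^p\leq\theta^p\,\E|f'(g)|^p\,\E|g|^p\leq a\theta(L\theta)^{p-1}\,\E|g|^p.
\end{equation}
Since $\E|g|^p\leq p!/2$ for integers $p\geq2$, this proves the claim when $\kappa=L\theta$.
When $\kappa=1$, use $|W|\leq1$ and the case $p=1$ of \eqref{eq:moments} to get $\E|W|^p\leq\E|W|\leq a\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $A$ and $m$ as in the theorem, and abbreviate $\gamma=\gamma_1(A)\in[1,m]$.
For a test function $f$ and $x\in A$, let
\[
Z_f(x)=\frac1m\sum_{i=1}^mf(\inr{G_i,x})-\E f(g).
\]
We first bound $\sup_{x\in A}|Z_f(x)|$ for a single $f$.
We then apply that bound to finitely many smoothed indicators, and finally squeeze each indicator between two of them.

\subsection{Chaining for a test function}

\begin{proposition}\label{prop:chain}
Let $f$ be an $(a,L)$-test function and let $\lambda\geq\gamma$.
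With probability at least $1-6\exp(-\lambda)$,
\[
\sup_{x\in A}|Z_f(x)|\lesssim\sqrt{\frac{\lambda\,\E f(g)}{m}}+\frac\lambda m+\sqrt{\frac{a\gamma\log(e+L)}{m}}+\frac{L\gamma}{m}.
\]
\end{proposition}

\begin{proof}
Choose an admissible sequence with $\sum_{s\geq0}2^s\|x-\pi_sx\|_2\leq2\gamma$ for all $x\in A$.
Let $\theta_s=\theta_s(x)$ be the angle between $\pi_sx$ and $\pi_{s+1}x$, and put $\kappa_s=\min\{1,L\theta_s\}$.
Since $\theta_s\leq\frac\pi2(\|x-\pi_sx\|_2+\|x-\pi_{s+1}x\|_2)$,
\begin{equation}\label{eq:angles}
\sum_{s\geq0}2^s\theta_s\leq5\gamma.
\end{equation}
Let $r\geq0$ be the integer for which $\lambda\leq2^r<2\lambda$.
By \eqref{eq:angles} and since $\gamma\leq2^r$, we have $\theta_{r+k}\leq5\cdot2^{-k}$.
Therefore
\begin{equation}\label{eq:kappas}
\sum_{s\geq r}\kappa_s\leq\sum_{k\geq0}\min\{1,5L2^{-k}\}\lesssim\log(e+L).
\end{equation}

There are at most $\exp(2^r)$ starting points $\pi_rx$.
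As $0\leq f\leq1$, Theorem \ref{thm:Bernstein} applies to each of them with $v=\E f(g)$ and $b=1$; take $\eta=2^{r+1}$.
For each $s\geq r$ there are at most $\exp(3\cdot2^s)$ links $(\pi_sx,\pi_{s+1}x)$.
To each link, apply Lemma \ref{lem:increment} and Theorem \ref{thm:Bernstein} with $\eta=2^{s+2}$.
By the union bound, outside an event of probability at most
\[
2\exp(-2^r)+\sum_{s\geq r}2\exp(-2^s)\leq6\exp(-\lambda),
\]
we have for all $x\in A$ and $s\geq r$ that
\[
|Z_f(\pi_rx)|\lesssim\sqrt{\frac{\lambda\,\E f(g)}{m}}+\frac\lambda m
\qquad\text{and}\qquad
|Z_f(\pi_{s+1}x)-Z_f(\pi_sx)|\lesssim\sqrt{\frac{a2^s\theta_s\kappa_s}{m}}+\frac{2^s\kappa_s}{m}.
\]
The function $Z_f$ is continuous and $\pi_sx\to x$, so $Z_f(x)-Z_f(\pi_rx)$ is the sum of these increments.
By the Cauchy-Schwarz inequality and because $\kappa_s\leq L\theta_s$,
\[
|Z_f(x)-Z_f(\pi_rx)|\lesssim\sqrt{\frac am}\,\Big(\sum_{s\geq r}2^s\theta_s\Big)^{1/2}\Big(\sum_{s\geq r}\kappa_s\Big)^{1/2}+\frac Lm\sum_{s\geq r}2^s\theta_s.
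\]
Inserting \eqref{eq:angles} and \eqref{eq:kappas} completes the proof.
\end{proof}

\subsection{Smoothing the indicators}

Let $0<\delta\leq1$.
We use the grid $(j^2\delta)_{j\geq1}$, because its spacing near a point $u$ is of order $\sqrt{u\delta}$, which is the error we are aiming for.
For an integer $j\geq1$, let $h_j$ be the continuous function that equals $1$ on $(-\infty,j^2\delta]$, equals $0$ on $[(j+1)^2\delta,\infty)$, and is affine in between.
Put $f_j=h_j\circ\Phi$.
Since $\Phi(g)$ is uniformly distributed on $(0,1)$,
\begin{equation}\label{eq:means}
\min\{1,j^2\delta\}\leq\E f_j(g)\leq(j+1)^2\delta.
\end{equation}

\begin{lemma}\label{lem:ramps}
Set $\ell=\log(e/\delta)$ and assume that $\gamma\ell^{3/2}\leq\delta m$.
Then with probability at least $1-\exp(-\delta m)$,
\[
\sup_{x\in A}|Z_{f_j}(x)|\leq C_0j\delta\qquad\text{for all }1\leq j\leq2/\sqrt\delta,
\]
where $C_0$ is an absolute constant.
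\end{lemma}

\begin{proof}
The set $I_j=\{z:j^2\delta\leq\Phi(z)\leq(j+1)^2\delta\}$ has gaussian measure at most $(2j+1)\delta$.
The derivative $f_j'$ vanishes outside $I_j$ and equals $-\varphi/((2j+1)\delta)$ in its interior.
On $I_j$, Lemma \ref{lem:density} gives
\[
\varphi\leq(j+1)^2\delta\sqrt{2\log(1/\delta)}\leq6j^2\delta\sqrt\ell.
\]
Hence $f_j$ is an $(a,L)$-test function with $a=6j^2\delta\sqrt\ell$ and $L=3j\sqrt\ell$.
Note that $\log(e+L)\lesssim\ell$ for $j\leq2/\sqrt\delta$.
By \eqref{eq:means} and Proposition \ref{prop:chain} with $\lambda=4\delta m$, with probability at least $1-6\exp(-4\delta m)$,
\[
\sup_{x\in A}|Z_{f_j}(x)|\lesssim j\delta+\delta+j\sqrt{\delta\cdot\frac{\gamma\ell^{3/2}}{m}}+j\,\frac{\gamma\sqrt\ell}{m}\lesssim j\delta.
\]
Finally, $\delta m\geq\ell$ implies that $\exp(3\delta m)\geq(e/\delta)^3\geq12/\sqrt\delta$.
The union bound over $j$ therefore gives a failure probability of at most $(12/\sqrt\delta)\exp(-4\delta m)\leq\exp(-\delta m)$.
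\end{proof}

\subsection{Putting everything together}

Let $K=2(C_0+4)$.
We prove Theorem \ref{thm:main} with $C=K^2$ and $c=1/K^2$.
The claim is trivial if $\Delta\geq1$, so assume that $\Delta<1$ and set $\delta=\Delta/K^2$.
By \eqref{eq:Delta}, $\delta\geq\gamma/m$.
Hence $\log(e/\delta)\leq\log(em/\gamma)$, and using \eqref{eq:Delta} once more we see that the assumption of Lemma \ref{lem:ramps} holds.
Fix a sample in the event of that lemma, whose probability is at least $1-\exp(-c\Delta m)$.

Let $x\in A$ and $t\in\R$, and let $j\geq0$ be the integer for which $j^2\delta\leq\Phi(t)<(j+1)^2\delta$.
In particular, $j+1\leq2/\sqrt\delta$.
Since $1_{(-\infty,t]}\leq f_{j+1}$, it follows from \eqref{eq:means} and Lemma \ref{lem:ramps} that
\[
F_{m,x}(t)-\Phi(t)\leq(j+2)^2\delta+C_0(j+1)\delta-j^2\delta=(C_0+4)(j+1)\delta.
\]
If $j\geq2$, then $f_{j-1}\leq1_{(-\infty,t]}$, and in the same way
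\[
\Phi(t)-F_{m,x}(t)\leq(j+1)^2\delta-(j-1)^2\delta+C_0(j-1)\delta\leq(C_0+4)(j+1)\delta.
\]
If $j\leq1$, then simply $\Phi(t)-F_{m,x}(t)\leq\Phi(t)\leq4\delta$.
As $j\delta\leq\sqrt{\Phi(t)\delta}$, we conclude that for all $x\in A$ and $t\in\R$,
\begin{equation}\label{eq:onesided}
|F_{m,x}(t)-\Phi(t)|\leq(C_0+4)\left(\delta+\sqrt{\Phi(t)\delta}\right).
\end{equation}

Now $-x\in A$ and $1-F_{m,x}(t)=\lim_{t'\uparrow-t}F_{m,-x}(t')$, while $1-\Phi(t)=\Phi(-t)$.
Thus \eqref{eq:onesided} also holds with $1-\Phi(t)$ in place of $\Phi(t)$ on its right-hand side.
Since $\min\{\Phi(t),1-\Phi(t)\}\leq2\sigma^2(t)$,
\[
|F_{m,x}(t)-\Phi(t)|\leq K\left(\delta+\sigma(t)\sqrt\delta\right)\leq\Delta+\sigma(t)\sqrt\Delta,
\]
and Theorem \ref{thm:main} is proved.
\qed

\begin{remark}
The exponent $3/2$ has two sources.
One power of the logarithm comes from \eqref{eq:kappas}, which essentially counts the links that are longer than the smoothing scale $1/L$.
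The remaining half comes from Lemma \ref{lem:density}.
\end{remark}

\end{document}
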